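\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{tikz}
\usepackage[margin=2.56cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Square Contact Arrangements of Triangle-Free Planar Graphs\\ and the Recognition Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arrangements of interior-disjoint axis-aligned squares in which any two touching squares share a segment of positive length.
First, we prove that every triangle-free planar graph is the contact graph of such an arrangement.
This answers a question of Klawitter, N\"ollenburg and Ueckerdt, who proved the statement for rectangles.
More generally, the aspect ratio of every rectangle may be prescribed, the graph may have vertex-disjoint facial triangles, and the arrangement can be computed in polynomial time.
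Secondly, we examine how far this extends.
The result fails if the triangles are only edge-disjoint, and recognizing square contact graphs is NP-complete.
\end{abstract}

\section{Introduction}

This paper is about the graphs that can be represented by touching axis-aligned squares.
All contacts must be \emph{proper}: two squares are either disjoint or share a segment of positive length.
Klawitter, N\"ollenburg and Ueckerdt~\cite{KNU} described the triangle-free contact arrangements of rectangles by $4$-orientations, and deduced that every triangle-free planar graph is a rectangle contact graph.
They asked whether squares suffice.
Nathenson~\cite{Nat} repeated the question, and also asked about rectangles of prescribed aspect ratios.

Our first result answers both questions positively.
We fill the faces of the graph with auxiliary vertices and apply Schramm's tiling theorem~\cite{Sch} to the resulting triangulation.
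The tiling may be degenerate, as four tiles can meet in a point and other tiles can shrink to that point.
We show that a degenerate tiling always contains an auxiliary tile whose aspect ratio can be perturbed so as to make the tiling less degenerate.
The argument also tolerates triangles, provided that no $4$-cycle has two consecutive edges lying in triangles.

Our second result concerns graphs with more triangles.
It is natural to hope that all rectangle contact graphs with edge-disjoint triangles are square contact graphs, or at least that square contact graphs have a good characterization.
We disprove the former.
The latter fails unless $\mathrm{NP}=\mathrm{coNP}$, since we prove that the recognition problem is NP-complete.

\paragraph{Related Work.}
Rectangle contact graphs were characterized by Thomassen~\cite{Tho}; see Felsner~\cite{Fel} for a survey.
Schramm~\cite{Sch} proved that every triangulated quadrilateral corresponds to a unique, possibly degenerate, tiling by squares or by rectangles of given aspect ratios; see also~\cite[Chapter~6]{Lov} and~\cite[Theorem~13]{FNT}.
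The electrical network of a tiling, which we use for the perturbation step, is due to Brooks, Smith, Stone and Tutte~\cite{BSST}.

Proper square contact arrangements were previously known for special classes.
Da Lozzo, Devanny, Eppstein and Johnson~\cite{DDEJ} characterized the partial $2$-trees and the triconnected cycle-trees that have one, and left the general characterization open.
The work closest to ours is that of Nathenson~\cite{Nat}.
He treated the quadrangulations obtained from a $4$-cycle by repeatedly inserting a vertex or a $4$-cycle into a face.
He already regards the gaps between the squares as rectangles whose aspect ratios may be perturbed, and he constructs graphs that confine the aspect ratio of a gap to a short interval.
We use both ideas.
Kone\v{c}n\'y et al.~\cite{Kon} observed that squaring an arrangement with a fixed order of all sides is a linear program.

\section{Preliminaries}

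Rectangles are closed and axis-aligned, with positive width and height.
The \emph{ratio} of a rectangle is its width divided by its height.
A \emph{contact arrangement} is a finite set of interior-disjoint rectangles in which any two that intersect share a segment of positive length.
Its \emph{contact graph} joins the intersecting pairs and inherits a plane embedding.
When we speak of an arrangement of a \emph{plane} graph, the inherited embedding must be the given one.
A \emph{square contact graph} is an abstract graph that is the contact graph of a contact arrangement of squares.

Three pairwise touching rectangles have a common point and enclose nothing, so every triangle of a contact graph bounds an inner face.
Next let $abcd$ be an induced $4$-cycle.
The rectangles of $a$ and $c$ have disjoint projections, say to the $x$-axis.
Those of $b$ and $d$ span the $x$-interval between them, and hence have disjoint $y$-projections.
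In turn, the rectangles of $a$ and $c$ span the $y$-interval between those of $b$ and $d$.
The product of the two intervals is the \emph{hole} of the cycle.
Each side of the hole lies on one of the four rectangles.
A vertex is inside the cycle if and only if its rectangle lies in the hole.

A \emph{framed triangulation} $T$ is a plane graph with a chordless outer cycle $N,E,S,W$, in clockwise order, whose inner faces are triangles and which has no other triangles.
A \emph{vertical path} is an $S$--$N$ path whose other vertices are inner, and a \emph{horizontal path} is such a $W$--$E$ path.
Joining a new vertex $o$ to the four outer vertices gives a triangulation without separating triangles, which is $4$-connected.
Hence the embedding of $T$ is determined by its outer cycle.
Moreover, the following standard facts hold.
\begin{enumerate}
\item[(F1)] Every non-empty set of inner vertices has at least four neighbors outside the set.
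\item[(F2)] A set $U$ of inner vertices meets every vertical path if and only if it contains all inner vertices of some horizontal path. The same holds with the two directions exchanged.
\end{enumerate}
For the ``only if'' part of (F2), note that $U\cup\{W,o,E\}$ separates $S$ from $N$, and that a minimal separator of two vertices in a triangulation induces a cycle.

\section{Statement of Results}

\subsection{Squares and prescribed ratios}

We call a plane graph \emph{admissible} if
\begin{enumerate}
\item[(A1)] every triangle bounds an inner face, and
\item[(A2)] no $4$-cycle has two consecutive edges each of which lies in a triangle.
\end{enumerate}
As noted above, (A1) is necessary even for rectangles of unrestricted ratios.
The following theorem is proved in Sec.~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $G$ be an admissible plane graph and let $\rho\colon V(G)\to\mathbb{R}_{>0}$.
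Then $G$ has a contact arrangement in which the rectangle of each vertex $v$ has ratio $\rho(v)$.
If $\rho$ is rational, such an arrangement with integer coordinates can be computed in polynomial time.
\end{theorem}

Condition (A2) holds if the triangles are pairwise vertex-disjoint.
Indeed, if the edges $ab$ and $ad$ of a $4$-cycle $abcd$ lay in triangles, both triangles would have to be $abd$, and $bcd$ would be a second triangle at $b$.

\begin{corollary}\label{cor:main}
Every triangle-free planar graph is a square contact graph.
So is every plane graph whose triangles are pairwise vertex-disjoint inner faces.
\end{corollary}

The rectangle arrangements of~\cite{KNU} fit on a grid of linear side length.
For squares an exponential grid is unavoidable.
Take pairs of vertices $P_0,\dots,P_k$, join $P_i$ completely to $P_{i+1}$, and embed $P_{i+1}$ inside the cycle $P_{i-1}\cup P_i$.
Let $d_i$ be the distance between the two squares of $P_i$.
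For $1\le i<k$, the squares of $P_{i+1}$ have side length $d_i$ and lie next to each other between the squares of $P_{i-1}$.
Thus $2d_i<d_{i-1}$.

\subsection{Limits and hardness}

In Corollary~\ref{cor:main}, ``vertex-disjoint'' cannot be weakened to ``edge-disjoint'', even if we may change the embedding.

\begin{theorem}\label{thm:sharp}
There is a plane graph whose triangles are pairwise edge-disjoint inner faces and which is not a square contact graph.
\end{theorem}

For treewidth two, square contact graphs are characterized by one forbidden subgraph~\cite{DDEJ}.
The general problem is hard.

\begin{theorem}\label{thm:np}
Recognizing square contact graphs is NP-complete, even for planar graphs of bounded treewidth.
\end{theorem}

These two theorems are proved in Sec.~\ref{sec:sharp} and Sec.~\ref{sec:np}.

\section{Removing Degeneracies from Tilings -- Proof of Theorem~\ref{thm:main}}
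\label{sec:main}

The proof has three steps.
\begin{itemize}
\item A framed triangulation has a unique tiling with given ratios, and a tiling without crosses is a contact arrangement. (Lemmas~\ref{lem:structure} and~\ref{lem:schramm})
\item Changing the ratio of a rectangle that lies along a segment through a cross changes the combinatorial type of the tiling. (Lemma~\ref{lem:perturb})
\item An admissible graph extends to a framed triangulation in which such a rectangle can always be found among the added vertices. (Lemmas~\ref{lem:augment} and~\ref{lem:pivot})
\end{itemize}

\subsection{From triangulations to tilings.}

Let $T$ be a framed triangulation with $m$ inner vertices.
A \emph{placement} of $T$ in a box $B=[0,A]\times[0,1]$ assigns to each inner vertex $v$ a non-empty set
\[
R(v)=[x_1(v),x_2(v)]\times[y_1(v),y_2(v)]\subseteq B
\]
such that $R(u)\cap R(v)\neq\emptyset$ for every edge $uv$.
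Here $R(N),R(E),R(S),R(W)$ are the top, right, bottom and left side of $B$.
We write $w(v)$ and $h(v)$ for the width and height of $R(v)$.

A placement is a \emph{tiling} if the set of each inner vertex is a rectangle or a single point, and the rectangles are interior-disjoint.
It \emph{realizes} a positive function $\rho$ if $w(v)=\rho(v)h(v)$ for all inner vertices $v$.
A \emph{cross} is a point lying in four rectangles of the tiling; it is a corner of each of them.

\begin{observation}\label{obs:cover}
Every placement covers $B$.
\end{observation}
\begin{proof}
Let $(x,y)\in B$.
The $y$-intervals of the inner vertices of a vertical path cover $[0,1]$.
By (F2), there is a horizontal path all of whose inner vertices have $y$ in their $y$-interval.
Their $x$-intervals cover $[0,A]$, so one of them contains $x$.
\end{proof}

Call a horizontal or vertical line through $B$ \emph{generic} if it contains no corner of any $R(v)$.

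\begin{lemma}\label{lem:structure}
Every tiling of $T$ has the following properties.
\begin{enumerate}
\item[(a)] The rectangles met by a generic horizontal (vertical) line are, in order, those of a horizontal (vertical) path.
In particular, if $R(u)$ and $R(v)$ share a segment of positive length, then $uv$ is an edge.
\item[(b)] Let $K$ be a component of the subgraph induced by the vertices represented by points.
Then all vertices of $K$ are represented by the same cross, and the four rectangles at this cross are the neighbors of $K$.
\item[(c)] If there is no cross, the tiling is a contact arrangement of the plane graph $T-\{N,E,S,W\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let a generic horizontal line meet $R(W),R(v_1),\dots,R(v_k),R(E)$ in this order.
Only consecutive sets in this list intersect.
The set $\{v_1,\dots,v_k\}$ meets every vertical path, so by (F2) it contains the inner vertices of a horizontal path.
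This path can only be $W,v_1,\dots,v_k,E$.
The vertical case is symmetric.

(b) All vertices of $K$ are represented by the same point $p$.
By (F1), at least four rectangles or sides of $B$ contain $p$.
This is only possible if $p$ is a cross, and then there are exactly four.

(c) By (b), all inner vertices are represented by rectangles.
The rectangles cover $B$, so two of them can share just a single point only at a cross.
Thus all contacts are proper, and by (a) they are exactly the edges of $T$.
The embedding is the given one, because it is determined by the outer cycle.
\end{proof}

Existence and uniqueness in the next lemma are due to Schramm~\cite{Sch}.
We include the extremal length proof (compare~\cite[Chapter~6]{Lov}), because we need its formulas and a quantitative form of continuity.

\begin{lemma}\label{lem:schramm}
Every positive function $\rho$ on the inner vertices of $T$ is realized by exactly one tiling.
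Suppose that $\rho$ takes values in $[1/M,M]$ and that $\rho'$ is a positive function with $\sum_v|\rho(v)-\rho'(v)|\le\varepsilon$.
Then corresponding coordinates of the two tilings, including $A$, differ by at most $m(\sqrt{2\varepsilon M}+\varepsilon)$.
\end{lemma}
\begin{proof}
For a function $h$ on the inner vertices and a path $P$, let $h(P)$ be the sum of $h$ over the inner vertices of $T$ on $P$.
Let $h$ solve the strictly convex program
\begin{equation}\label{eq:qp}
\text{minimize }\sum_v\rho(v)h(v)^2\quad\text{subject to } h(P)\ge1\text{ for all vertical paths }P.
\end{equation}
Let $A$ be its value, and put $w=\rho h$.
By the Karush--Kuhn--Tucker conditions there are $\lambda_P\ge0$, supported on vertical paths with $h(P)=1$, such that $w(v)=\sum_{P\ni v}\lambda_P$.
Hence $w,h\ge0$ and $A=\sum_v w(v)h(v)=\sum_P\lambda_P$.
A horizontal path $Q$ meets every vertical path, so $w(Q)\ge A$.

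Let $y_2(v)$ be the minimum of $h(P)$ over all $S$--$v$ paths $P$ with no other outer vertex, and let $y_1(v)=y_2(v)-h(v)$.
Define $x_2(v)$ and $x_1(v)$ in the same way from $w$ and $W$.
Truncate all $y$-coordinates at $1$ and all $x$-coordinates at $A$.
For adjacent inner vertices $u,v$ we have $y_1(v)\le y_2(u)$ and $y_1(u)\le y_2(v)$.
Neighbors of $S$ have $y_1=0$, and neighbors of $N$ have $y_2=1$.
The analogous statements hold for $x$, so we have a placement.
By Obs.~\ref{obs:cover} it covers a box of area $A$, while its total area before truncation was $A$.
Hence no rectangle was truncated and no two rectangles overlap.
This is a tiling realizing $\rho$.

For uniqueness, let now $h$, $w$ and $A$ belong to an arbitrary tiling realizing $\rho$.
Then $h$ is feasible for~\eqref{eq:qp}.
Let $h'$ be any feasible function.
By Lemma~\ref{lem:structure}(a), the sum of $h'$ along each generic vertical line is at least $1$.
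Integrating over these lines gives $\sum wh'\ge A=\sum wh$, and therefore
\begin{equation}\label{eq:convex}
\sum\rho h'^2-\sum\rho h^2=\sum\rho(h'-h)^2+2\sum w(h'-h)\ge\sum\rho(h'-h)^2 .
\end{equation}
So $h$ is the unique solution of~\eqref{eq:qp}.
If $R(v)$ is a rectangle, then every $S$--$v$ path $P$ as above has $h(P)\ge y_2(v)$, and a generic vertical line through $R(v)$ gives equality.
The same holds for $x_2(v)$.
Thus the rectangles are determined, and by Lemma~\ref{lem:structure}(b) so are the points.

Finally, let $h'$ and $w'$ belong to $\rho'$.
On $[0,1]^m$ the two objective functions differ by at most $\varepsilon$.
So $|A-A'|\le\varepsilon$, and the left side of~\eqref{eq:convex} is at most $2\varepsilon$.
It follows that $|h'(v)-h(v)|\le\sqrt{2\varepsilon M}$ and $|w'(v)-w(v)|\le\sqrt{2\varepsilon M}+\varepsilon$.
Each coordinate is a truncated minimum of sums of at most $m$ heights or widths, which gives the bound.
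\end{proof}

\subsection{Perturbing one ratio.}

Compare any two of the $2m+2$ coordinates $0,A,x_1(v),x_2(v)$, and any two of the $2m+2$ coordinates $0,1,y_1(v),y_2(v)$.
The list of outcomes ($<$, $=$ or $>$) is the \emph{type} of the tiling, and each equality is a \emph{tie}.
Two systems of coordinates of the same type differ by increasing homeomorphisms of the two axes.
So if one of them is a tiling, then so is the other, with corresponding crosses.

A \emph{segment} of a tiling is a maximal horizontal or vertical segment in the union of the boundaries of its rectangles.
An inner vertex $e$ is \emph{pivotal} if $R(e)$ is a rectangle with a side on a segment that contains a cross.

\begin{lemma}\label{lem:perturb}
Let $\rho$ and $\rho'$ differ at exactly one vertex $e$, and let $e$ be pivotal in the tiling realizing $\rho$.
Then the tilings realizing $\rho$ and $\rho'$ have different types.
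\end{lemma}
\begin{proof}
Suppose that the types agree.
After reflecting and rescaling both tilings, we may assume that the bottom side of $R(e)$ lies on a horizontal segment containing a cross.
Cut this segment at the cross into two parts $a$ and $b$, where $a$ contains the bottom side of $R(e)$.
The cut does not split a side of any rectangle.

Form a network whose nodes are $a$, $b$ and all other horizontal segments.
Each rectangle $R(v)$ is an edge between the nodes containing its bottom and top side.
Both tilings give the same network.
Let $u$ be the upper end of the edge $e$.
For a function $\psi$ on the nodes put
\[
(L\psi)(s)=\sum_{\text{edges }v=st}\rho(v)\bigl(\psi(s)-\psi(t)\bigr),
\]
and define $L'$ in the same way from $\rho'$.

Let $\varphi(s)$ and $\varphi'(s)$ be the $y$-coordinates of $s$ in the two tilings.
Then $(L\varphi)(s)$ is the total width of the rectangles ending at $s$ from below, minus the total width of those starting at $s$.
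This is zero unless $s$ is the top or bottom side of the box.
The same holds for $L'\varphi'$.
Put $\kappa=(\rho'(e)-\rho(e))h'(e)\neq0$ and $\delta=(\varphi'-\varphi)/\kappa$.
Since $L$ and $L'$ differ only in the term of $e$, we obtain
\begin{equation}\label{eq:laplace}
L\delta=\mathbf 1_a-\mathbf 1_u
\end{equation}
at all nodes other than the top and bottom side.
The function $\delta$ vanishes at these two nodes, so we may merge them into a single node.
Then~\eqref{eq:laplace} holds at the merged node too, because both sides sum to zero over all nodes.

Let $Y$ be the set of nodes at which $\delta$ is maximal.
For $s\in Y$ we have $(L\delta)(s)\ge0$, with equality only if all neighbors of $s$ are in $Y$.
By~\eqref{eq:laplace}, $u\notin Y$, and every node of $Y\setminus\{a\}$ has all its neighbors in $Y$.
As the network is connected, $a\in Y$.
The nodes $a$ and $b$ have the same $y$-coordinate in each tiling, so $\delta(b)=\delta(a)$ and $b\in Y$.

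Now there is a strictly descending walk from $b$ to the bottom side, and a strictly descending walk from the top side to $u$.
Neither contains $a$.
Together they form a walk from $b$ to $u$ in the merged network.
It follows that $u\in Y$, a contradiction.
\end{proof}

\subsection{From admissible graphs to contact arrangements.}

\begin{lemma}\label{lem:augment}
Let $G$ be a plane graph with $n$ vertices satisfying (A1).
Then $G$ is an induced plane subgraph, on inner vertices, of a framed triangulation $T$ with $O(n)$ vertices and the following property.
Every face of $T$ containing an edge of $G$ is a triangle of $G$, or its third vertex is an inner vertex of degree~$4$.
\end{lemma}
\begin{proof}
Enclose $G$ in a new cycle $N,E,S,W$, and join this cycle to a new vertex $o$ outside it.
Add edges until the graph is a simple triangulation.
Delete $o$, and subdivide once each edge added in the triangulation step.
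The resulting graph is $2$-connected, has a chordless outer cycle, and contains $G$ as an induced subgraph.
Its only triangles are those of $G$, and they are still faces.

Consider an inner face $v_1\dots v_k$ with $k\ge4$.
Insert a cycle $u_1\dots u_k$ and the edges $u_iv_i$.
Then insert a vertex adjacent to all $u_i$, and into each quadrilateral $v_iv_{i+1}u_{i+1}u_i$ a vertex adjacent to its four corners.
Since $k\ge4$, every triangle containing a new vertex is a face.
Doing this in all such faces gives $T$.
\end{proof}

We call the inner vertices of $T$ that are not in $G$ \emph{free}.

\begin{lemma}\label{lem:pivot}
Let $G$ be admissible and let $T$ be as in Lemma~\ref{lem:augment}.
In every tiling of $T$ that has a cross, some free vertex is pivotal.
\end{lemma}
\begin{proof}
Suppose that all pivotal vertices belong to $G$.
Choose a cross $p=(x,y)$ with $x+y$ minimal.
Let $a,b,c,d$ be the vertices of the rectangles to its lower left, upper left, upper right and lower right.
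They are pivotal, so by Lemma~\ref{lem:structure}(a) they form a $4$-cycle of $G$.
We show that $ab$ lies in a triangle of $G$.
By symmetry so does $ad$, which contradicts (A2).

Let $q$ be the left endpoint of $R(a)\cap R(b)$.
It is a corner of $R(a)$ or $R(b)$, and it is not a cross, by the choice of $p$.

\smallskip
\emph{Case 1 -- $q$ is a corner of only one of $R(a)$ and $R(b)$.}
These two rectangles cover three quadrants at $q$, and the fourth is covered by a rectangle $R(t)$ with a corner at $q$.
It shares a segment with both $R(a)$ and $R(b)$, and it has a side on the horizontal segment through $p$.
So $t$ is pivotal, and $abt$ is a triangle of $G$.

\smallskip
\emph{Case 2 -- $q$ is a corner of both.}
Then $q$ lies in the relative interior of $R(W)$, in which case we put $t=W$, or of the right side of a rectangle $R(t)$.
By Lemma~\ref{lem:structure}(a), $abt$ is a triangle of $T$ and hence a face.
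If it is not a triangle of $G$, then $t$ is an inner vertex of degree $4$.
But $R(t)$ shares segments with two rectangles along its right side, and with at least one rectangle or side of $B$ along each of its other three sides.
So $t$ has degree at least $5$ by Lemma~\ref{lem:structure}(a), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Lemma~\ref{lem:augment}.
Consider the tilings of $T$ with $w(v)=\rho(v)h(v)$ for all $v\in V(G)$.
They exist by Lemma~\ref{lem:schramm}, and we choose one with the fewest ties.
It realizes an extension of $\rho$ to all inner vertices, where we assign ratio $1$ to free vertices represented by points.

Suppose that this tiling has a cross.
By Lemma~\ref{lem:pivot}, some free vertex $e$ is pivotal.
Increase $\rho(e)$ by a small $\varepsilon>0$ and pass to the new tiling.
By Lemma~\ref{lem:schramm}, all strict inequalities between coordinates survive, so no new tie appears.
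By Lemma~\ref{lem:perturb}, the type changes, so some tie disappears.
This contradicts our choice.
Hence there is no cross.
By Lemma~\ref{lem:structure}(c), the rectangles of $V(G)$ form the required arrangement.

Now let $\rho$ be rational.
The tiling realizing given rational ratios can be computed in polynomial time.
Indeed, for $h\ge0$ the constraints of~\eqref{eq:qp} hold if and only if there are numbers $y(v)$ with
\[
y(v)\le h(v)\ \text{ if }v\sim S,\qquad y(v)\le y(u)+h(v)\ \text{ if }u\sim v,\qquad y(v)\ge1\ \text{ if }v\sim N,
\]
where $u,v$ are inner vertices.
Convex quadratic programs with rational data can be solved exactly in polynomial time~\cite{KTK}.
The coordinates are then given by shortest paths.

Start with ratio $1$ at all free vertices, and repeat the perturbation step as long as there is a cross.
Each step removes a tie, so there are $O(m^2)$ steps.
To control the size of the numbers, we first replace the current tiling, before each step, by another one of the same type.
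We obtain it from the following linear system, in which the height of the box is also a variable.
Ties are equations, each strict inequality asks for a difference of at least $1$, and $w(v)=\rho(v)h(v)$ for $v\in V(G)$.
A scaled copy of the current tiling is a solution.
So we can find a solution whose bit length is polynomial in the size of the original input, and rescale it to height~$1$.
By Lemma~\ref{lem:schramm}, a value of $\varepsilon$ of polynomial bit length then suffices for the step.
At the end we clear denominators.
\end{proof}

\section{Gadgets and Edge-Disjoint Triangles -- Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

\subsection{Gadgets.}

A \emph{gadget} is a graph $H$ with a distinguished induced cycle $N,E,S,W$, its \emph{frame}.
The other vertices form the \emph{core}.
We require that the core is connected and contains a neighbor of each frame vertex.
Consider the square contact arrangements of $H$ with the core in the hole of the frame, turned and reflected so that $N$ is above the hole and $W$ is to its left.
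Let $X(H)$ be the set of ratios of the hole in these arrangements.

Every rectangle is the hole of a pinwheel of four large squares.
Also, the four squares around a hole separate it from everything outside.
So we may treat the frame vertices as the sides of a box, and a scaled arrangement of the core can be put into any hole of the same ratio.
To \emph{insert} $H$ into a $4$-cycle means to identify its frame with that cycle.

\begin{lemma}\label{lem:ops}
There are gadgets with $X=\{1\}$ and with $X=(1,\frac32)$.
From gadgets $H$ and $H'$ we obtain, by adding at most one vertex, gadgets with the sets $1/X(H)$ and $X(H)+1$, and a gadget $H\boxplus H'$ with
\[
X(H\boxplus H')=X(H)+1+X(H').
\]
Moreover, $H\boxplus H$ is a square contact graph if and only if $X(H)\neq\emptyset$.
\end{lemma}
\begin{proof}
One core vertex adjacent to the whole frame gives $\{1\}$.
For $(1,\frac32)$, take a vertex $s$ adjacent to $N,E,S$, a vertex adjacent to $N,W,s$, and a vertex adjacent to $S,W,s$.
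In a box of ratio $1+t$ and height $1$, the last two squares have side length $t$, and they are disjoint exactly if $t<\frac12$.

Exchanging the names $N\leftrightarrow W$ and $S\leftrightarrow E$ gives $1/X(H)$.
For the other two operations, take a new frame and a vertex $s$ adjacent to $N$ and $S$, and insert $H$ into $N,s,S,W$.
Then either join $s$ to $E$, or insert $H'$ into $N,E,S,s$.
The square of $s$ spans the height of the box.
The connected core of $H$ lies to its left and that of $H'$ to its right, which gives both formulas.

If $X(H)\neq\emptyset$, then $X(H\boxplus H)\neq\emptyset$.
Conversely, take any square contact arrangement of $H\boxplus H$.
The vertices $N,S,W,s,E$ induce a plane $K_{2,3}$.
Each of the two cores lies in the unique face of it that is incident with all four vertices of the corresponding frame.
These two faces are different, so one of them is bounded.
That core lies in the hole of its frame, and hence $X(H)\neq\emptyset$.
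\end{proof}

\begin{observation}\label{obs:skeleton}
Let $T$ be a framed triangulation and $Z$ an independent set of inner vertices of degree $4$.
Form a gadget $H$ by deleting each $z\in Z$ and inserting a gadget $H_z$ into the cycle $C_z$ of its neighbors.
In every square contact arrangement of $H$ with the core in the hole, the core of each $H_z$ lies in the hole of $C_z$.
These holes, together with the squares of the other inner vertices of $T$, form a tiling of $T$ up to scaling and translation.
\end{observation}
\begin{proof}
Contracting the cores gives $T$, whose embedding is determined by its outer cycle.
Hence the inside of the induced cycle $C_z$ contains the core of $H_z$ and no other vertex.
So the holes and the remaining squares are interior-disjoint.
Each hole touches the four squares around it.
\end{proof}

\subsection{The counterexample.}

Consider the rectangles
\begin{gather*}
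a_0=[0,3]\times[0,3],\quad b_0=[-1,5]\times[3,9],\quad c_0=[5,21]\times[1,17],\quad d_0=[-1,5]\times[15,21],\\
p_0=[3,5]\times[1,3],\quad q_0=[-1,5]\times[9,15],\quad r_0=[5,21]\times[17,21].
\end{gather*}
An index $i$, taken modulo $4$, denotes the copy rotated clockwise by $i\cdot90^\circ$ about the origin.
These $28$ rectangles tile $[-21,21]^2$, with a single cross at the origin; see Fig.~\ref{fig:pinwheel}.
All of them except the $r_i$ are squares.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.15]
\foreach \i in {0,1,2,3}{
\begin{scope}[rotate=-90*\i]
\draw (0,0) rectangle (3,3) (-1,3) rectangle (5,9) (5,1) rectangle (21,17) (-1,15) rectangle (5,21);
\draw[fill=black!15] (3,1) rectangle (5,3) (-1,9) rectangle (5,15) (5,17) rectangle (21,21);
\node at (1.5,1.5) {\scriptsize $a_{\i}$};
\node at (2,6) {\scriptsize $b_{\i}$};
\node at (13,9) {\scriptsize $c_{\i}$};
\node at (2,18) {\scriptsize $d_{\i}$};
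\node at (2,12) {\scriptsize $q_{\i}$};
\node at (13,19) {\scriptsize $r_{\i}$};
\end{scope}}
\end{tikzpicture}
\caption{The reference tiling. The shaded rectangles and the central point are replaced by gadgets. The four small shaded squares are the $p_i$.}
\label{fig:pinwheel}
\end{figure}

Write $F_0,F_1,F_2,F_3$ for $N,E,S,W$.
Let $T$ record which rectangles and sides of the box share a segment, and let it have one more vertex $z$ adjacent to $a_0,\dots,a_3$.
Then $T$ is a framed triangulation.
With $z$ placed at the origin, and after scaling and translating, we have a tiling of $T$, the \emph{reference tiling}.
It realizes the function $\rho^*$ that equals $4$ at $r_0,r_2$, equals $\frac14$ at $r_1,r_3$, and equals $1$ elsewhere.

The set $Z$ consisting of $z$ and all $p_i,q_i,r_i$ is independent, and its vertices have degree $4$.
The neighbor cycles of $p_i$, $q_i$ and $r_i$ are $a_ib_ic_ib_{i+1}$, $b_ic_{i-1}d_ic_i$ and $F_iF_{i+1}c_id_i$.
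The only triangles of $T-Z$ are the faces $a_ia_{i+1}b_{i+1}$ and $c_id_{i+1}F_{i+1}$.
They are pairwise edge-disjoint and contain no outer edge.

Next we define a bipartite gadget $D_{k,j}$ that confines a ratio, in the manner of~\cite{Nat}.
Its core has vertices $s_1,\dots,s_k$ adjacent to $N$ and $S$.
With $s_0=W$ and $s_{k+1}=E$, it also has $j$ common neighbors of $s_i$ and $s_{i+1}$, each of degree $2$, for every $i=0,\dots,k$.
In a box of height $1$, the vertices $s_1,\dots,s_k$ are unit squares.
The $j$ common neighbors of $s_i$ and $s_{i+1}$ span the gap between them and are pairwise disjoint, so this gap is narrower than $1/j$.
Hence $X(D_{k,j})\subseteq(k,\,k+\frac{k+1}{j})$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Form a gadget $H$ from $T$ as in Obs.~\ref{obs:skeleton}.
Replace $z$ and all $p_i,q_i$ by copies of $D_{1,j}$.
Replace $r_i$ by a copy of $D_{4,j}$ whose vertices $N$ and $S$ are identified with $F_i$ and $c_i$.
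This creates no new triangle.
So the triangles of $H\boxplus H$, in its natural embedding, are pairwise edge-disjoint inner faces.
By Lemma~\ref{lem:ops}, it suffices to show that $X(H)=\emptyset$ for large $j$.

Suppose that $X(H)\neq\emptyset$, and take the tiling of $T$ given by Obs.~\ref{obs:skeleton}.
The holes of $z,p_i,q_i$ have ratio within $2/j$ of $1$, whichever way their gadgets are turned.
The orientation of the gadget at $r_i$ is fixed by $F_i$, so this hole has ratio within $5/j$ of $\rho^*(r_i)$.
By Lemma~\ref{lem:schramm}, if $j$ is large enough, then every strict inequality between coordinates of the reference tiling also holds in our tiling.

In particular, the $x$-projection of $b_0$ overlaps those of $a_3$ and $a_0$, and the $y$-projections of $a_3$ and $a_0$ overlap.
Since these three squares touch, the top sides of $a_3$ and $a_0$ lie on one line, and the right side of $a_3$ is collinear with the left side of $a_0$.
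The rotated statements hold as well.
Let $\sigma_i$ be the side length of $a_i$.
Then the four squares $a_i$ occupy the corners of a rectangle of width $\sigma_3+\sigma_0=\sigma_2+\sigma_1$ and height $\sigma_0+\sigma_1=\sigma_3+\sigma_2$.
Thus $\sigma_0=\sigma_2$ and $\sigma_1=\sigma_3$, and this rectangle is a square.
If $\sigma_0\ge\sigma_1$, then both $a_0$ and $a_2$ contain its center.
Otherwise both $a_1$ and $a_3$ do.
Either way two non-adjacent squares intersect, a contradiction.
\end{proof}

\section{Recognizing Square Contact Graphs -- Proof of Theorem~\ref{thm:np}}
\label{sec:np}

We reduce from \textsc{Subset Sum}, encoding numbers as ratios of holes.
Lemma~\ref{lem:ops} provides addition.
We also need to delete an interval from a set of ratios, and to add constants with exponential precision.

\subsection{Deleting an interval.}

For an integer $k\ge2$ define $f_k\colon(0,\infty)\to(0,1)$ by
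\[
f_k(t)=\begin{cases}
\Bigl(\frac12+\bigl(\frac{t+1}{t+2}+\frac{k}{k+1}\bigr)^{-1}\Bigr)^{-1} & \text{if } t\le k-1,\\[4pt]
\frac{t+k+1}{t+k+2} & \text{if } k-1\le t\le k+1,\\[4pt]
\frac{t}{2t+1}+\frac{k+1}{2k+3} & \text{if } t\ge k+1.
\end{cases}
\]
The formulas agree at $k\pm1$, and each has derivative in $(0,1)$.
So $f_k$ is strictly increasing and $1$-Lipschitz.

\begin{lemma}\label{lem:filter}
From a gadget $H$ we obtain, by adding $O(k)$ vertices, a gadget $\Phi_k(H)$ with
\[
X(\Phi_k(H))=f_k\bigl(X(H)\setminus[k-1,k+1]\bigr).
\]
\end{lemma}
\begin{proof}
Let $T_k$ be the framed triangulation with the three horizontal paths
\[
W,p,q,r_1,\dots,r_k,E,\qquad W,a,b,E,\qquad W,d,c,E
\]
and the following further inner edges.
The vertices $p,q,r_1,\dots,r_k$ are adjacent to $N$, the vertices $c,d$ are adjacent to $S$, and we have the edges $pa$, $qa$, $qb$, $ad$, $bc$, $bd$ and all $r_ib$.
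Obtain $\Phi_k(H)$ by deleting $p$ and inserting $H$ into the cycle $N,q,a,W$.

We describe, up to scaling, the tiling of $T_k$ in which $p$ has ratio $t$ and all other vertices have ratio $1$; see Fig.~\ref{fig:filter}.
By Lemma~\ref{lem:schramm}, it is the only one.
A \emph{row} is a sequence of rectangles of equal height placed side by side.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.2,every node/.style={font=\scriptsize}]
\begin{scope}
\draw[fill=black!15] (0,1.9) rectangle (0.15,2.65);
\draw (0,0) rectangle node{$d$} (1,1);
\draw (1,0) rectangle node{$c$} (2,1);
\draw (0,1) rectangle node{$a$} (0.9,1.9);
\draw (0.9,1) rectangle node{$b$} (2,2.1);
\draw (0.15,1.9) rectangle node{$q$} (0.9,2.65);
\draw (0.9,2.1) rectangle node{$r_1$} (1.45,2.65);
\draw (1.45,2.1) rectangle node{$r_2$} (2,2.65);
\end{scope}
\begin{scope}[xshift=3cm]
\draw[fill=black!15] (0,2) rectangle (0.8,2.4);
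\draw (0,0) rectangle node{$d$} (1,1);
\draw (1,0) rectangle node{$c$} (2,1);
\draw (0,1) rectangle node{$a$} (1,2);
\draw (1,1) rectangle node{$b$} (2,2);
\draw (0.8,2) rectangle node{$q$} (1.2,2.4);
\draw (1.2,2) rectangle node{$r_1$} (1.6,2.4);
\draw (1.6,2) rectangle node{$r_2$} (2,2.4);
\end{scope}
\begin{scope}[xshift=6cm]
\draw[fill=black!15] (0,2.4) rectangle (1.2,2.52);
\draw (0,0) rectangle node{$d$} (1.2,1.2);
\draw (0,1.2) rectangle node{$a$} (1.2,2.4);
\draw (1.2,0) rectangle node{$c$} (2.28,1.08);
\draw (1.2,1.08) rectangle node{$b$} (2.28,2.16);
\draw (1.2,2.16) rectangle node{$q$} (1.56,2.52);
\draw (1.56,2.16) rectangle node{$r_1$} (1.92,2.52);
\draw (1.92,2.16) rectangle node{$r_2$} (2.28,2.52);
\end{scope}
\end{tikzpicture}
\caption{The tilings of $T_2$ for $t=\frac15$, $t=2$ and $t=10$. The rectangle of $p$ is shaded.}
\label{fig:filter}
\end{figure}

\smallskip
\emph{Case 1 -- $t<k-1$.}
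Let $d,c$ be a row of unit squares, and put two columns of equal height $\ell$ on it.
The left column is $a$ topped by the row $p,q$, and has width $\alpha=\ell\frac{t+1}{t+2}$.
The right column is $b$ topped by the row $r_1,\dots,r_k$, and has width $\beta=\ell\frac{k}{k+1}$.
Choose $\ell$ so that $\alpha+\beta=2$.
Then $\alpha<1<\beta$, so $b$ touches $d$ and $q$, and there is no cross.

\smallskip
\emph{Case 2 -- $k-1\le t\le k+1$.}
Let $a,b,c,d$ be a $2\times2$ block of unit squares, topped by the row $p,q,r_1,\dots,r_k$ of height $\frac{2}{t+k+1}$.
The $x$-interval of $q$ is $[\frac{2t}{t+k+1},\frac{2t+2}{t+k+1}]$, which contains $1$.
So all edges are realized.
Here the non-adjacent squares $a$ and $c$ intersect.

\smallskip
\emph{Case 3 -- $t>k+1$.}
Take two columns of height $1$.
From bottom to top, the left one consists of $d,a,p$, and has width $\alpha=\frac{t}{2t+1}$.
The right one consists of $c$, $b$ and the row $q,r_1,\dots,r_k$, and has width $\beta=\frac{k+1}{2k+3}$.
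Then $\beta<\alpha<2\beta<2\alpha$.
So $b$ touches $d$ and $a$, the square $q$ touches $a$ and $p$, and there is no cross.

\smallskip
In each case the box has ratio $f_k(t)$.
By Obs.~\ref{obs:skeleton}, an arrangement of $\Phi_k(H)$ with the core in the hole gives one of these tilings with $t\in X(H)$, and Case~2 is impossible.
Conversely, for $t\in X(H)$ in Case~1 or~3, we apply Lemma~\ref{lem:structure}(c) and put the core of $H$ into $R(p)$.
\end{proof}

\subsection{Constants and two-point sets.}

\begin{lemma}\label{lem:shift}
Given a gadget $H$ and rationals $y\ge3$ and $0<\eta<1$, we can construct a gadget with the set $X(H)+y'$ for some $y'$ with $|y'-y|<\eta$.
The construction adds $O(y+\log(1/\eta))$ vertices.
It takes time polynomial in this number and in the size of the input.
\end{lemma}
\begin{proof}
By the Euclidean algorithm, every positive rational arises from $1$ by the maps $t\mapsto t+1$ and $t\mapsto1/t$.
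So for each $q\in\{\frac{10}6,\frac{11}6,\dots,\frac{15}6\}$ there is a fixed gadget with the set $\{q-1\}$.
Using $\boxplus$, we can thus apply the map $t\mapsto q+1/t$ to a gadget at constant cost.

These six maps are $\frac14$-Lipschitz on $[2,3]$, and their images $[q+\frac13,q+\frac12]$ have union $[2,3]$.
Hence every $z\in[2,3]$ lies in the image of a composition of $j$ of them, which we find by taking preimages $j$ times.
Applying this composition to $\{2\}$ gives a single number within $4^{-j}$ of $z$.
Choose $z$ so that $y-1-z$ is a non-negative integer, and choose $j$ minimal with $4^{-j}<\eta$.
Add this integer by repeated use of $t\mapsto t+1$, and combine the result with $H$ by $\boxplus$.
\end{proof}

We refer to this operation as a \emph{shift by $y$ with error $\eta$}.
Two sets are \emph{$\delta$-close} if every point of either set is within $\delta$ of some point of the other.

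\begin{lemma}\label{lem:two}
For $0<\delta<1$, we can construct in time polynomial in $\log(1/\delta)$ a gadget whose set is $\delta$-close to $\{\frac{30}{31},\frac{32}{33}\}$.
\end{lemma}
\begin{proof}
The map $t\mapsto1+1/t$ sends $(1,\frac32)$ into $[\frac32,2]$, and it is a contraction of the latter interval.
Iterating it on $(1,\frac32)$ gives an open interval inside $(1,2)$ of length $\eta<\delta$, whose endpoints are rationals of bit length $O(1+\log(1/\delta))$.
Combine this by $\boxplus$ with four copies of $(1,\frac32)$.
We get an open interval of length $2+\eta$ with center $c\in(10,11)$.

A shift by $15-c$ with error $\eta/2$ gives an open interval that contains $[14,16]$ and is contained in $(14-\delta,16+\delta)$.
Now apply $\Phi_{15}$.
The claim follows because $f_{15}$ is $1$-Lipschitz, $f_{15}(14)=\frac{30}{31}$ and $f_{15}(16)=\frac{32}{33}$.
\end{proof}

\subsection{The reduction.}

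\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is in NP.
The outcomes of all comparisons between coordinates determine the contacts, and whether squares can realize them is a linear program, as in~\cite{Kon}.

\textsc{Subset Sum} is NP-complete~\cite{GJ}.
We may assume that the given integers $a_1,\dots,a_n$ lie in an interval $[K,2K]$ and that the target $\tau$ satisfies $1\le\tau\le\sum a_i$.
Indeed, given positive integers $b_1,\dots,b_r$ and a target $1\le b\le\sum b_i$, put $K=1+\sum b_i$.
Then use the numbers $K+b_i$, together with $r$ copies of $K$, and the target $rK+b$.
Let $\Sigma$ be the set of all subset sums of $a_1,\dots,a_n$.

\smallskip
\emph{Step 1 -- Encoding the numbers.}
For $y\ge3$ put
\[
\Delta(y)=\frac1{y+30/31}-\frac1{y+32/33}.
\]
This function is strictly decreasing, $1$-Lipschitz, less than $\frac12$, and of order $y^{-2}$.
Let $\mu=\Delta(3)/(2Kn)$ and $\delta=\mu/(30n)$.
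We have $\Delta(3)/(2n)\le\mu a_i\le\Delta(3)/n$.
So by bisection we find rationals $y_i\ge3$ with $y_i=O(\sqrt n)$ and $|\Delta(y_i)-\mu a_i|\le\delta$.

Take the gadget of Lemma~\ref{lem:two}, shift it by $y_i$ with error $\delta$, and invert it.
The resulting set is $3\delta$-close to $\{c_i,c_i+\mu a_i\}$, where $c_i=1/(y_i+32/33)$.
Combining these $n$ gadgets by $\boxplus$ gives a set that is $\frac{\mu}{10}$-close to $c+\mu\Sigma$, where $c=n-1+\sum c_i<2n$.

\smallskip
\emph{Step 2 -- Deleting the small sums.}
Let $k=2n+3$, and note that $\mu\tau\le\Delta(3)<\frac12$.
Shift by $k+1-c-\mu(\tau-\frac12)$, which is at least $3$, with error $\frac\mu{10}$.
The new set is $\frac\mu5$-close to
\[
\{\,k+1+\mu(\sigma-\tau+\tfrac12) : \sigma\in\Sigma\,\}.
\]
Its points belonging to sums $\sigma<\tau$ lie in $[k,k+1]$.
Those belonging to $\sigma=\tau$ lie between $k+1+0.3\mu$ and $k+1+0.7\mu$.
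Those belonging to $\sigma>\tau$ are at least $k+1+1.3\mu$.

Apply $\Phi_k$, and put $\theta_1=f_k(k+1+0.7\mu)$ and $\theta_2=f_k(k+1+1.3\mu)$.
These are rationals of polynomial bit length with $0<\theta_1<\theta_2<1$.
If $\tau\in\Sigma$, the resulting set contains a point that is at most $\theta_1$.
Otherwise it is a subset of $[\theta_2,1)$.

\smallskip
\emph{Step 3 -- Deleting the large sums.}
Shift by $4-\frac12(\theta_1+\theta_2)$ with error $\frac12(\theta_2-\theta_1)$.
Points that were at most $\theta_1$ are now less than $4$, and points of $[\theta_2,1)$ now lie in $[4,6]$.
Apply $\Phi_5$ and call the result $H$.
Then $X(H)\neq\emptyset$ if and only if $\tau\in\Sigma$.
By Lemma~\ref{lem:ops}, $H\boxplus H$ is a square contact graph if and only if $\tau\in\Sigma$.

\smallskip
The construction takes polynomial time and yields a planar graph.
This graph is glued along frames, in a tree-like fashion, from graphs of constant size and graphs $T_k-p$.
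Each piece becomes a path after deleting a bounded number of vertices that include all its frames.
Hence the treewidth is bounded by an absolute constant.
\end{proof}

\section{Conclusions}

Every triangle-free planar graph is a square contact graph, and the same holds for arbitrary prescribed ratios.
Vertex-disjoint facial triangles may be allowed, while edge-disjoint ones may not, and in general the recognition problem is NP-complete.

Our algorithm chooses the combinatorial arrangement itself.
It therefore does not decide whether a \emph{given} rectangle arrangement is squarable, and the complexity of that problem from~\cite{KNU} is not settled here.
The algorithm also relies on linear and quadratic programming, and it would be interesting to have a combinatorial one that works directly on $4$-orientations.
Finally, our reduction uses ratios of exponential precision.
We do not know whether recognition remains hard for graphs of bounded degree.

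\begin{thebibliography}{99}

\bibitem{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone, and W.~T. Tutte.
The dissection of rectangles into squares.
\emph{Duke Math. J.}, 7:312--340, 1940.

\bibitem{DDEJ}
G.~Da Lozzo, W.~E. Devanny, D.~Eppstein, and T.~Johnson.
Square-contact representations of partial 2-trees and triconnected simply-nested graphs.
In \emph{Proc. ISAAC 2017}, LIPIcs 92, pages 24:1--24:14, 2017. arXiv:1710.00426.

\bibitem{Fel}
S.~Felsner.
Rectangle and square representations of planar graphs.
In J.~Pach, editor, \emph{Thirty Essays on Geometric Graph Theory}. Springer, 2013.

\bibitem{FNT}
S.~Felsner, A.~Nathenson, and C.~D. T\'oth.
Aspect ratio universal rectangular layouts.
In \emph{Proc. WALCOM 2022}, LNCS 13174, pages 73--84, 2022. Full version: arXiv:2112.03242.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{KNU}
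J.~Klawitter, M.~N\"ollenburg, and T.~Ueckerdt.
Combinatorial properties of triangle-free rectangle arrangements and the squarability problem.
In \emph{Proc. Graph Drawing 2015}. arXiv:1509.00835.

\bibitem{Kon}
M.~Kone\v{c}n\'y, S.~Ku\v{c}era, M.~Opler, J.~Sosnovec, \v{S}.~\v{S}imsa, and M.~T\"opfer.
Squarability of rectangle arrangements.
In \emph{Proc. CCCG 2016}. arXiv:1611.07073.

\bibitem{KTK}
M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan.
The polynomial solvability of convex quadratic programming.
\emph{USSR Comput. Math. Math. Phys.}, 20(5):223--228, 1980.

\bibitem{Lov}
L.~Lov\'asz.
\emph{Graphs and Geometry}.
Colloquium Publications 65. American Mathematical Society, 2019.

\bibitem{Nat}
A.~Nathenson.
Axis-aligned square contact representations.
arXiv:2103.08719, 2021.

\bibitem{Sch}
O.~Schramm.
Square tilings with prescribed combinatorics.
\emph{Israel J. Math.}, 84:97--118, 1993.

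\bibitem{Tho}
C.~Thomassen.
Interval representations of planar graphs.
\emph{J. Combin. Theory Ser. B}, 40:9--20, 1986.

\end{thebibliography}

\end{document}
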